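\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\oD}{o_D(1)}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Blow-up at prescribed points in the Keller-Segel system]{A short proof of finite time blow-up at prescribed points in the Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buseghin, D\'avila, del Pino and Musso proved by inner-outer gluing that the planar Keller-Segel system
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v=(-\Delta_{\R^2})^{-1}u,
\]
has solutions of mass slightly above $8\pi k$ which concentrate a bubble at each of $k$ prescribed points, at a common time $T$ and at the scale
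\[
2e^{-\frac{\gamma+2}{2}}\sqrt{T-t}\,e^{-\sqrt{|\ln(T-t)|/2}} .
\]
We give a short self-contained proof, valid for every mass larger than $8\pi k$. The initial datum is a sum of multiples of steady states. The profile comes from the maximum principle for a Pohozaev function, and the rate from three moment identities.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns singularities of the Keller-Segel system
\begin{equation}\label{ks}
\left\{\begin{aligned}
u_t&=\Delta u-\nabla\cdot(u\nabla v)\quad\text{in }\R^2\times(0,T),\\
v&=\frac1{2\pi}\int_{\R^2}\ln\frac1{|x-y|}\,u(y,t)\,dy,\\
u(\cdot,0)&=u_0\ge0 .
\end{aligned}\right.
\end{equation}
Here $u$ is the density of a population of cells that diffuse and climb the gradient of a chemical $v$ of their own making \cite{KS}. The mass $M=\int u\,dx$ is constant in time and invariant under the scaling $u\mapsto D^2u(Dx,D^2t)$. The steady states, or \emph{bubbles},
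\[
U_{\lambda,\xi}(x)=\frac1{\lambda^2}U\Big(\frac{x-\xi}\lambda\Big),\qquad U(y)=\frac8{(1+|y|^2)^2},
\]
have mass $8\pi$, and the second moment of a solution, when finite, varies at the rate $4M-M^2/2\pi$.

Solutions with $M<8\pi$ are global \cite{BDP}. Those with $M=8\pi$ and finite second moment concentrate in infinite time \cite{BCM,GM,DdPDMW,BC1}. For $M>8\pi$ blow-up occurs in finite time. Radial examples of type II, that is with $(T-t)\|u\|_\infty$ unbounded, are due to Herrero-Vel\'azquez \cite{HV} and Rapha\"el-Schweyer \cite{RS}. Collot-Ghoul-Masmoudi-Nguyen \cite{CGMN1,CGMN2} proved nonradial stability and the precise scale
\begin{equation}\label{rate}
\lambda_\star(t)=2e^{-\frac{\gamma+2}{2}}\sqrt{T-t}\,e^{-\sqrt{|\ln(T-t)|/2}},
\end{equation}
where $\gamma$ is the Euler-Mascheroni constant. Mizoguchi \cite{Mi} showed that all radial blow-up follows this law; see also \cite{BC2}. Colliding bubbles behave differently \cite{CGMN3}.

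Blow-up at $k$ prescribed points with the rate \eqref{rate} is the main theorem of Buseghin-D\'avila-del Pino-Musso \cite{BDdPM}, who treat $8\pi<M/k\le8\pi+\varepsilon$ for a small $\varepsilon$. Their construction, the only one we know, uses corrected approximate solutions, a nonlocal equation for the scale, three inner linear theories and an outer one. Our aim is to prove their theorem without any of these. The upper bound on $M$ disappears along the way.

\begin{theorem}\label{thm}
Let $q_1,\dots,q_k\in\R^2$ be distinct and let $M>8\pi k$. There is a smooth positive $u_0$ whose solution of \eqref{ks} has $\int u(x,t)\,dx=M$ and blows up at a finite time $T$ in the following way. For some $C^1$ functions with
\[
\lambda_j(t)=\lambda_\star(t)(1+o(1)),\qquad \xi_j(t)\to q_j\qquad\text{as }t\to T,
\]
we have
\begin{equation}\label{prof1}
u(x,t)=\sum_{j=1}^k\frac1{\lambda_j^2(t)}U\Big(\frac{x-\xi_j(t)}{\lambda_j(t)}\Big)(1+o(1))
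\end{equation}
uniformly for $\min_j|x-\xi_j(t)|\le\sqrt{T-t}/|\ln(T-t)|$, and
\begin{equation}\label{prof2}
\Big\|u(\cdot,t)-\sum_{j=1}^kU_{\lambda_j(t),\xi_j(t)}\Big\|_{L^\infty(\R^2)}=o(\lambda_\star^{-2}).
\end{equation}
The solution stays bounded outside any neighborhood of $\{q_1,\dots,q_k\}$.
\end{theorem}

\begin{remark}\rm
In \cite{BDdPM} the expansion \eqref{prof1} is stated uniformly on bounded sets. This must be understood either in the variables $(x-\xi_j)/\lambda_j$ or with an error relative to the height of the bubbles. These two readings are contained in \eqref{prof1} and \eqref{prof2}. No solution satisfies \eqref{prof1} on a fixed ball away from the $q_j$: it would tend to zero there, with $\nabla v$ locally bounded, against the strong maximum principle.
\end{remark}

The proof follows the true solution from explicit initial data. There are four points to address.
\begin{itemize}
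\item \emph{The radial mode.} If $2\pi m(r,t)$ is the mass within distance $r$ of a bubble, then $P=rm_r-2m+\frac12m^2$ solves a scalar parabolic equation. Two powers of $\lambda^2+r^2$ serve as barriers. They keep the solution close to a bubble and force blow-up.
\item \emph{The other modes.} We let the center move with the velocity $\nabla v$. This damps translations, so no orthogonality conditions are needed. A Liouville theorem then shows that the nonradial part is subcritical.
\item \emph{The rate.} Three moments of the radial mode obey ordinary differential equations that give \eqref{rate}. The constant $\gamma$ enters as $-\int_0^\infty e^{-z}\ln z\,dz$.
\item \emph{Several points.} The estimates hold for all initial scales, and Brouwer's theorem synchronizes the bubbles.
\end{itemize}

Several ingredients are borrowed. The partial mass goes back to \cite{JL}, and $P$ is the Pohozaev function of the radial Liouville equation. Applying the maximum principle to such an auxiliary function is in the tradition of \cite{FM,SW}, although we do not know an earlier use of equation \eqref{Peq}. Linear estimates by compactness and a Liouville theorem appear in \cite{DdPW,DdPDMW}. The quadratic form of Section \ref{sec:nonrad} is that of \cite{CD,RS,DdPDMW}. Moments determine the scale also in \cite{DdPDMW,BDdPM,BC1}. Lemma \ref{lem:MZ} adapts the ODE argument of \cite{FK,MZ}, and prescribing blow-up points topologically goes back to \cite{Me}. No result of these papers is used. We rely only on local well-posedness, on standard parabolic and elliptic estimates \cite{Li}, and on the spectra of the sphere and of the Laguerre operator.

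\section{The initial data and the parameters $\lambda$, $\xi$}\label{sec:setup}
Since $\|\nabla v\|_\infty\le C\|u\|_1^{1/2}\|u\|_\infty^{1/2}$, the usual contraction argument applies to \eqref{ks} (see for instance \cite[Section 3]{BC2}). If $u_0>0$ and all its derivatives lie in $L^1\cap L^\infty$, there is a unique smooth positive solution in the same class on a maximal interval $[0,T)$. It conserves mass and depends continuously on $u_0$ on compact subintervals. It is unbounded if $T<\infty$.

We first fix $\delta>0$ small, with $8\pi k(1+\delta)\le M$, and then $D$ large. Constants $C$ are independent of both. We write $\oD$ for quantities that tend to zero as $D\to\infty$ with $\delta$ fixed, uniformly in all other variables. We will obtain blow-up at the points $Dq_j$ and rescale at the end. The initial data are
\begin{equation}\label{data}
u_0=(1+\delta)\sum_{j=1}^kU_{\mu_j,a_j}+\Big(\frac M{8\pi}-k(1+\delta)\Big)U_{D,0},\qquad
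\mu_j>0,\quad\sum_j\mu_j=\frac1D,\quad|a_j-Dq_j|\le1 .
\end{equation}
They have mass $M$. The centers and scales are defined on $[0,T)$ by
\begin{equation}\label{param}
\dot\xi_j=\nabla v(\xi_j,t),\qquad\xi_j(0)=a_j,\qquad\frac8{\lambda_j^2}=u(\xi_j,t).
\end{equation}
We fix $j$, drop the index, and set
\[
w(x,t)=u(\xi+x,t),\qquad V(x,t)=v(\xi+x,t)-v(\xi,t)-x\cdot\nabla v(\xi,t).
\]
Then $-\Delta V=w$, $\nabla V(0,t)=0$, and
\begin{equation}\label{weq}
w_t=\Delta w-\nabla V\cdot\nabla w+w^2,\qquad
\nabla V=\K[w]:=-\frac1{2\pi}\int\Big(\frac{x-y}{|x-y|^2}+\frac y{|y|^2}\Big)w(y,t)\,dy .
\end{equation}
The vector in parentheses has length $|x|/(|x-y||y|)$. By scaling,
\begin{equation}\label{Kest}
|g(y)|\le|y|^{-1/2}\quad\Longrightarrow\quad|\K[g](x)|\le C|x|^{1/2}.
\end{equation}

Let $(r,\theta)$ be polar coordinates. We write $\bar g$ for the angular mean of $g$, and $g^\perp=g-\bar g$. We also put
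\[
\varrho=\sqrt{\lambda^2+r^2},\qquad U_\lambda=U_{\lambda,0},\qquad\Gamma_\lambda=\ln U_\lambda,\qquad Q_\lambda=\frac{4r^2}{\lambda^2+r^2}.
\]
The nonradial part is measured by $\Omega=\partial_\theta w$ and $\Psi=\partial_\theta V$. On each circle $|w^\perp|\le\pi\max|\Omega|$, and
\begin{equation}\label{Omeq}
\Omega_t-\Delta\Omega+\nabla V\cdot\nabla\Omega=2w\Omega-\nabla w\cdot\nabla\Psi .
\end{equation}
The radial part is described by
\[
m(r,t)=\int_0^r\bar w(s,t)\,s\,ds,\qquad P=rm_r-2m+\tfrac12m^2,\qquad p=\frac P{r^4}.
\]
For $w=U_\lambda$ one has $m=Q_\lambda$ and $P=0$.

\begin{lemma}\label{lem:id}
Let $G=-\nabla\cdot(w^\perp\nabla V^\perp)$, $f=\int_0^r\bar G\,s\,ds$ and $F=rf_r+(m-2)f$. Then
\begin{gather}
m_t=\frac{P_r}r+f,\qquad P_t=P_{rr}+\frac{m-3}rP_r+F,\label{Peq}\\
\frac{4r^2}m=\varrho^2-4\int_0^r\frac P{m^2}\,s\,ds,\qquad r^2\bar w=2m-\tfrac12m^2+P.\label{mP}
\end{gather}
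Moreover $p$ is a smooth even function of $r$, and
\begin{equation}\label{p0}
p(0,t)=-\frac{2\dot\lambda}{\lambda^3},\qquad\lim_{r\to0}\frac P{m^2}=-\frac{\lambda\dot\lambda}8 .
\end{equation}
\end{lemma}
\begin{proof}
Integrate \eqref{weq} over $B_r$ and use $\bar V_r=-m/r$. This gives $m_t=m_{rr}+(m-1)m_r/r+f=P_r/r+f$. The equation for $P$ follows from $P_t=rm_{tr}+(m-2)m_t$. For \eqref{mP}, integrate $(r^2/m)_r=r(\frac12-P/m^2)$, noting that $r^2/m\to\lambda^2/4$ as $r\to0$. Finally, Taylor's formula and \eqref{weq} give $P=\frac18(\Delta w+w^2)(0,t)\,r^4+O(r^6)=\frac18w_t(0,t)\,r^4+O(r^6)$, and $w(0,t)=8/\lambda^2$.
\end{proof}

\begin{lemma}\label{lem:init}
At $t=0$ we have $\mu^2/2\le\lambda^2\le\mu^2/(1+\delta)$ and
\[
\|\Omega\|_{C^2(B_2)}=\oD,\qquad m(1,0)=4(1+\delta)+\oD,\qquad7\delta\le\varrho^4p\le9\delta\quad\text{for }r\le1 .
\]
\end{lemma}
\begin{proof}
In $B_2$ we have $w(\cdot,0)=(1+\delta)U_\mu+e$, where $e\ge0$ and $\|e\|_{C^3}=\oD$. Hence $\lambda^2=\mu^2(1+\oD)/(1+\delta)$, and only the bound on $p$ needs comment. Write $m=(1+\delta)Q_\mu+m_e$. Then
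\[
P=\tfrac12\delta(1+\delta)Q_\mu^2+(rm_e'-2m_e)+(1+\delta)Q_\mu m_e+\tfrac12m_e^2 .
\]
Since $m_e=\oD r^2$ and $rm_e'-2m_e=\oD r^4$, we get $\varrho^4p=8\delta(1+\delta)\varrho^4/(\mu^2+r^2)^2+\oD$.
\end{proof}

\section{The first estimates}\label{sec:first}
Let $t_1<T$ with $t_1\le D^{-1/4}$. We will run a continuity argument on the following hypothesis, imposed for all $j$ and $0\le t\le t_1$:
\begin{equation}\label{H}\tag{H}
|\Omega|\le\delta\varrho^{-1/2}\ \text{ and }\ |P|\le2\delta m^2\ \text{ for }r\le1,\qquad u\le1\ \text{ outside }\bigcup\nolimits_iB_1(\xi_i).
\end{equation}

\begin{lemma}\label{lem:first}
Assume \eqref{H}. For $0\le t\le t_1$ and all $l\ge0$:
\begin{itemize}
\item[(i)] $|\lambda\dot\lambda|\le16\delta$, $|\dot\xi|\le C$, $\lambda=\oD$, and $m=(1+O(\delta))Q_\lambda$ for $r\le1$;
\item[(ii)] $|\nabla^lw|\le C_l\varrho^{-2-l}$ and $|\nabla^{l+1}V|\le C_l\varrho^{-1-l}$ in $B_2$;
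\item[(iii)] $\nabla^lu=\oD$ outside $\bigcup_iB_{1/2}(\xi_i)$;
\item[(iv)] $\nabla\Psi=\K[\mathbf 1_{B_2}\Omega]+\oD r$ and $\nabla V^\perp=\K[\mathbf 1_{B_2}w^\perp]+\oD r$ in $B_{3/2}$;
\item[(v)] $\varrho^2|w-U_\lambda|+\varrho^3|\nabla(w-U_\lambda)|+\varrho|\nabla(V-\Gamma_\lambda)|\le C\sqrt\delta$ in $B_1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The bounds on $\lambda\dot\lambda$ and $m$ follow from \eqref{p0} and \eqref{mP}. Since $t_1\le D^{-1/4}$, we get $\lambda=\oD$. Radial functions create no field at the origin, so
\[
|\dot\xi|\le\int_{B_1}|w^\perp|\,r^{-1}\,dx+M\le C .
\]
Thus $\xi_j=a_j+\oD$, and the centers stay far apart. From \eqref{mP} and \eqref{H} we also obtain
\begin{equation}\label{close}
|w-U_\lambda|\le C\delta\varrho^{-2}\quad\text{in }B_1 .
\end{equation}

(ii) Let $\rho(x,t)=\min\{1,\min_i(\lambda_i^2+|x-\xi_i|^2)^{1/2}\}$. Then $u\le C\rho^{-2}$ everywhere. Splitting the integral for $\nabla v$ at distance $\rho/2$ from $x$ gives $|\nabla v|\le C\rho^{-1}$. By (i), $\rho$ varies by a bounded factor on parabolic cylinders of radius $c\rho$. Rescale such a cylinder to unit size, so that $u$ and $\nabla v$ are bounded. Apply alternately the parabolic $W^{2,1}_q$ estimates to $u_t=\Delta u-\nabla v\cdot\nabla u+u^2$ and its spatial derivatives, and the elliptic Schauder estimates to $-\Delta v=u$. This gives
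\[
|\nabla^lu|\le C_l\rho^{-2-l},\qquad|\nabla^{l+1}v|\le C_l\rho^{-1-l}.
\]
The estimates hold down to $t=0$, because $u_0$ satisfies them. Together with $|\dot\xi|\le C$ they prove (ii).

(iii) At these points $\nabla^lu_0=\oD$ and $|\partial_t\nabla^lu|\le C_l$ at all earlier times, while $t_1=\oD$.

(iv) The field $\K[\mathbf 1_{\R^2\setminus B_2}w]$ is harmonic in $B_2$ and vanishes at the origin. It is $\oD$ there. Indeed, the balls $B_1(\xi_i)$ with $i\ne j$ are far away, and the remaining density has mass at most $M$ and height $\oD$. So its derivatives are $\oD$ in $B_{3/2}$. Now use that $\K$ commutes with rotations.

(v) Interpolate between \eqref{close} (or (iii) when $r>1$) and (ii) to bound $\nabla(w-U_\lambda)$. For the last term, $\bar V_r-\partial_r\Gamma_\lambda=(Q_\lambda-m)/r$, and $|\nabla V^\perp|\le C\delta r^{1/2}$ by (iii), (iv) and \eqref{Kest}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}
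The theorem rests on three propositions. The first is proved in Section \ref{sec:nonrad}, using only Sections \ref{sec:setup} and \ref{sec:first}.

\begin{proposition}\label{prop:nonrad}
If $\delta$ is small and \eqref{H} holds, then $|\Omega|\le\oD\varrho^{-1/2}$ in $B_2\times[0,t_1]$.
\end{proposition}

The second is deduced from the first in Section \ref{sec:rad}.

\begin{proposition}\label{prop:rad}
If $\delta$ is small, $D$ is large and \eqref{H} holds, then for $r\le1$ and $t\le t_1$
\begin{equation}\label{barr}
\delta\varrho^{-5/2}\le p\le12\delta\varrho^{-4},\qquad|f|+|F|\le1 .
\end{equation}
\end{proposition}

Let us close the continuity argument. By \eqref{mP}, $P\ge0$ implies $m\ge Q_\lambda$. Hence \eqref{barr} gives
\begin{equation}\label{Pm}
0\le P\le\tfrac34\delta Q_\lambda^2\le\delta m^2,\qquad Q_\lambda\le m\le Q_\lambda/(1-2\delta)\qquad(r\le1).
\end{equation}
With Proposition \ref{prop:nonrad} and Lemma \ref{lem:first}(iii), this improves all three bounds in \eqref{H}. They hold strictly at $t=0$ by Lemma \ref{lem:init}, so they persist for $t<\min(T,D^{-1/4})$. Evaluating \eqref{barr} at $r=0$ and using \eqref{p0}, we find
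\begin{equation}\label{lam}
-12\delta\le\frac d{dt}\lambda_j^2\le0,\qquad\frac d{dt}\sqrt{\lambda_j}\le-\frac\delta4 .
\end{equation}
As $4\delta^{-1}\sqrt{\lambda_j(0)}<D^{-1/4}$ for large $D$, we conclude that $T<D^{-1/4}$ and
\begin{equation}\label{T}
T-t\le4\delta^{-1}\min_j\sqrt{\lambda_j(t)}.
\end{equation}
Thus all our estimates hold on $[0,T)$, for every choice of parameters in \eqref{data}. The functions $\lambda_j^2$ and $\xi_j$ are uniformly Lipschitz, so they extend to $t=T$. Since $u$ is unbounded, $\min_j\lambda_j(T)=0$.

The third proposition is the subject of Section \ref{sec:rate}.

\begin{proposition}\label{prop:rate}
If $\lambda(T)=0$, then as $t\to T$ we have $\lambda=\lambda_\star(1+o(1))$, and $w=U_\lambda(1+o(1))$ uniformly for $r\le2\sqrt{T-t}/|\ln(T-t)|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
We claim that $\Lambda_j:=\lambda_j(T)$ and $\xi_j(T)$ are continuous functions of $(\mu,a)$. Fix $(\mu,a)$ and take $t<T$ close to $T$, so that $\min_j\lambda_j(t)$ is small. For nearby parameters the solution exists up to time $t$, with nearly the same $\lambda_j(t)$ and $\xi_j(t)$. By \eqref{T} it blows up shortly after $t$. The uniform Lipschitz bounds prove the claim.

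Consider the continuous map $(\mu,a)\mapsto(\mu',a')$ given by
\[
\mu_j'=\mu_j-\Lambda_j+\frac1k\sum_i\Lambda_i,\qquad a_j'=Dq_j+a_j-\xi_j(T).
\]
It preserves $\sum_j\mu_j$, and $|a_j'-Dq_j|\le CT\le1$. Lemma \ref{lem:init}, \eqref{lam} and \eqref{T} give, for every $j$,
\[
\mu_j'\ge\frac\delta4\mu_j+\frac1k\max_i\Lambda_i,\qquad\max_i\Lambda_i^2\ge\frac1{2k^2D^2}-48\sqrt{\mu_j}.
\]
Hence $\mu_j'\ge\mu_*$ for some $\mu_*>0$ independent of $(\mu,a)$. The parameters in \eqref{data} with $\min_j\mu_j\ge\mu_*$ form a compact convex set that is mapped into itself. Brouwer's theorem provides a fixed point. There $\xi_j(T)=Dq_j$ and all the $\Lambda_j$ are equal. Since one of them vanishes, they all do.

Proposition \ref{prop:rate} now applies to every $j$. In its region the other bubbles are negligible compared with $U_{\lambda_j,\xi_j}$, which gives \eqref{prof1}. Outside these regions, the bound $u\le C\rho^{-2}$ shows that $u$ and the bubbles are $O(|\ln(T-t)|^2/(T-t))=o(\lambda_\star^{-2})$. This gives \eqref{prof2}. The same bound controls $u$ away from the blow-up points.

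Finally, $D^2u(Dx,D^2t)$ has mass $M$ and blows up at $q_1,\dots,q_k$. The rescaling shifts $\ln(T-t)$ by a constant, which changes \eqref{rate} only by a factor $1+o(1)$.
\end{proof}

\section{The rate of the blow-up}\label{sec:rate}
Here we prove Proposition \ref{prop:rate}. Put
\[
\tau=-\ln(T-t),\qquad z=\frac{r^2}{4(T-t)},\qquad\av g=\int_0^\infty g\,e^{-z}dz,\qquad\|g\|_q=\av{|g|^q}^{1/q}.
\]
All statements are for large $\tau$, and $o(1)$ refers to $\tau\to\infty$.

Let $n=(m-4)\chi(r)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $r>1$ we redefine $P=rn_r+2n+\frac12n^2$, a formula that already holds for $r\le1$. Then $n$ and $P$ are bounded. By \eqref{Peq}, \eqref{barr} and Lemma \ref{lem:first}(ii), for all $z>0$,
\begin{equation}\label{ss}
n_\tau=\tfrac12P_z-zn_z+O(e^{-\tau}),\qquad P_\tau=\mathcal AP+\tfrac12nP_z+O(e^{-\tau}),
\end{equation}
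where $\mathcal A=z\partial_z^2+(1-z)\partial_z$ is the Laguerre operator. It is symmetric for $\av\cdot$ and has spectrum $0,-1,-2,\dots$, so that $\av{zP_z^2}\ge\|P-\av P\|_2^2$. The region $r\ge1$ has weight $\exp(-e^\tau/4)$.

Let $E=\|P\|_2$. Using \eqref{barr}, with the lower bound on $1\le z\le2$, we get
\begin{equation}\label{Elow}
c_\delta e^{-3\tau/4}\le\av P\le E\le C\delta,\qquad\text{and hence}\qquad e^{-\tau}\le E^{5/4}.
\end{equation}
It is convenient to adjust the scale slightly. We set
\[
\hat\lambda^2=\lambda^2-4\int_0^\lambda\frac P{m^2}\,s\,ds,\qquad b=\frac{\hat\lambda^2}{4(T-t)},\qquad\ell=\ln\frac1b,\qquad n_0=Q_{\hat\lambda}-4=-\frac{4b}{b+z}.
\]
By \eqref{Pm} and \eqref{lam}, $(1-2\delta)\lambda^2\le\hat\lambda^2\le\lambda^2$ and $b\le3\delta$. We write $\mathcal R$ for any term that is $O((b+E)^{5/4})$.

\begin{lemma}\label{lem:d}
The difference $d=n-n_0$ satisfies $|d|\le CEz^{-1/2}e^{z/2}$. For each fixed $\psi$ with $\|\psi\|_{12}<\infty$,
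\[
\av{n^2\psi}=\av{n_0^2\psi}+\mathcal R .
\]
\end{lemma}
\begin{proof}
For $r\ge1$ the bound is trivial by \eqref{Elow}. For $r\le1$, \eqref{mP} gives
\[
d=\frac{mQ_{\hat\lambda}}{2z}\int_{b'}^z\frac P{m^2}\,dz',\qquad b'=\frac{\lambda^2}{4(T-t)} .
\]
Both $m$ and $Q_{\hat\lambda}$ are comparable to $\min(1,z/b')$. By Cauchy-Schwarz, the integral is bounded by $CEz^{1/2}e^{z/2}$ if $z\ge b'$, and by $CEb'^2z^{-3/2}$ if $z\le b'$. This proves the bound, and so $\|d\|_{3/2}\le CE$. Since $d$ is bounded, $\|d\|_4\le CE^{3/8}$. Also $\|n_0\|_4\le Cb^{1/4}$. We conclude with H\"older's inequality
\[
|\av{(n^2-n_0^2)\psi}|\le\|d\|_{3/2}\|2n_0+d\|_4\|\psi\|_{12}.\qedhere
\]
\end{proof}

\subsection{Three moments}
Let $N=P-\frac12n^2$ and $\psi_1(z)=e^z\int_z^\infty e^{-s}\,ds/s$. Note that $\av{\psi_1}=1$ and $\av{\ln z}=-\gamma$. Define
\[
A=\av N,\qquad K=\av{N\ln z},\qquad J=\av{N\psi_1},\qquad\sigma=\frac{\|P-\av P\|_2^2}{E^2}\in[0,1].
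\]

\begin{lemma}\label{lem:mom}
We have
\begin{align}
A&=\av P-8b+\mathcal R,& A_\tau&=-8b+\mathcal R,\label{A}\\
K&=\av{P\ln z}+8b\ell+\mathcal R,& K_\tau&=-A+8b(\ell-2)+\mathcal R,\label{K}\\
J&=\av{P\psi_1}-8b\ell+O(b)+\mathcal R,& J_\tau&=J+8b+\mathcal R,\label{J}
\end{align}
and
\begin{equation}\label{E}
(\ln E)_\tau\le-\tfrac9{10}\sigma+CE^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{ss}, $N_\tau=\mathcal AP+znn_z+O(e^{-\tau})$. We test with $\psi=1,\ln z,\psi_1$. There are no boundary terms, because $P=O(z^2)$ at the origin. Thus
\[
\frac d{d\tau}\av{N\psi}=\av{P\mathcal A\psi}-\tfrac12\big\langle n^2\,(z\psi'+(1-z)\psi)\big\rangle+O(e^{-\tau}).
\]
Since $\psi_1'=\psi_1-1/z$, in the three cases we find
\[
\mathcal A\psi=0,\ -1,\ \psi_1,\qquad\quad z\psi'+(1-z)\psi=1-z,\ \ 1+(1-z)\ln z,\ \ \psi_1-1 .
\]
Substitute $z=bs$ and use $\int_0^\infty(1+s)^{-2}\ln s\,ds=0$. Up to errors $O(b^2\ell^2)$, we obtain
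\[
\av{n_0^2}=16b,\qquad\av{n_0^2\ln z}=-16b\ell,\qquad\av{n_0^2z}=\av{n_0^2z\ln z}=0 .
\]
As $\psi_1+\ln z=O(1+z)$, also $\av{n_0^2\psi_1}=16b\ell+O(b)$. Now Lemma \ref{lem:d} and \eqref{Elow} give \eqref{A}--\eqref{J}.

Testing the equation for $P$ with $P$, we get
\[
EE_\tau=-\av{zP_z^2}+\tfrac14\av{(n-n_z)P^2}+O(e^{-\tau}E).
\]
The first term is at most $-\sigma E^2$. For $r\le1$ we have $n_z\ge0$ and $n\le\min(|d|,C\delta)$. Since $P^2\le2\av P^2+2(P-\av P)^2$, the second term is at most $CE^3+C\delta\sigma E^2$. The third is $O(E^{9/4})$.
\end{proof}

\begin{lemma}\label{lem:MZ}
We have $A\to0$ and
\begin{equation}\label{lead}
\frac EA\to1,\qquad\frac{8b\ell}A\to1,\qquad\frac KA\to1-\gamma,\qquad A_\tau=-8b\,(1+O(b^{1/5})).
\end{equation}
\end{lemma}
\begin{proof}
Let $\epsilon>\limsup(\ell^{-1}+E^{1/4})$ be small. Such numbers exist because $b+E\le C\delta$. Then $|\mathcal R|\le C\epsilon(b+E)$, and $E_\tau\le C\epsilon E$ by \eqref{E}.

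\emph{Step 1: $|J|+b\le C\epsilon E$.} The first identity in \eqref{J} gives $b\le C\epsilon(|J|+E)$. The second then gives $|J_\tau-J|\le C\epsilon(|J|+E)$. Let $Y=|J|-C_1\epsilon E$, with $C_1$ a large constant. Wherever $Y>0$ we have
\[
Y_\tau\ge(1-C\epsilon-C/C_1)|J|\ge Y/2 .
\]
Since $J$ is bounded, $Y$ is never positive.

\emph{Step 2: $\sigma\le C\epsilon$.} By \eqref{A} and Step 1, $A=\av P+O(\epsilon E)$ and $|A_\tau|\le C\epsilon E$. So $\omega=A^2/E^2$ equals $1-\sigma+O(\epsilon)$, and \eqref{E} yields
\[
\omega_\tau\ge\omega(1-\omega)-C\epsilon .
\]
If $\sigma\ge\frac9{10}$ for all large $\tau$, then \eqref{E} gives $E=O(e^{-4\tau/5})$, against \eqref{Elow}. Hence $\omega\ge\frac1{20}$ at arbitrarily large times. The differential inequality then forces $\liminf\omega\ge1-C\epsilon$.

\emph{Step 3.} By Step 2, $\av{P\psi}=E(\av\psi+O(\sqrt\epsilon))$ for $\psi=1,\ln z,\psi_1$. We insert this in the first identities of \eqref{A}, \eqref{J} and \eqref{K}, in this order, and use Step 1. We obtain
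\[
A=E(1+O(\sqrt\epsilon)),\qquad8b\ell=E(1+O(\sqrt\epsilon)),\qquad K=E(1-\gamma+O(\sqrt\epsilon)).
\]
In particular $\mathcal R=O(b^{6/5})$, which gives the last formula in \eqref{lead}. So $A_\tau\le-4b$, with $A$ comparable to $b\ln(1/b)$. It follows that $A$, $b$ and $E$ tend to zero. Thus $\epsilon$ can be taken arbitrarily small.
\end{proof}

\subsection{The proof of Proposition \ref{prop:rate}}
Let $L=\ln(8/A)$ and $X=K/A$. By \eqref{lead},
\[
L\to\infty,\qquad L_\tau=\frac{8b}A(1+O(b^{1/5})),\qquad\ell=L+\ln L+o(1),\qquad X\to1-\gamma .
\]
Since $X_\tau=K_\tau/A+XL_\tau$, equation \eqref{K} becomes
\[
1+X_\tau=L_\tau\big(L+\ln L-1-\gamma+o(1)\big).
\]
Integrating, we find $\tau=\frac12L^2+L\ln L-(2+\gamma)L+o(L)$. This means $(L+\ln L-2-\gamma)^2=2\tau+o(L)$, and therefore
\[
\ell=\sqrt{2\tau}+2+\gamma+o(1),\qquad\hat\lambda=2\sqrt{T-t}\,e^{-\ell/2}=\lambda_\star(1+o(1)).
\]

It remains to identify the profile. Fix $\eta>0$ and consider $r\ge\eta\lambda$ with $z\le\tau^{-2}$. There $r^2U_{\hat\lambda}\ge c_\eta b/z$. On the cylinder $(r/2,2r)\times(t-r^2,t]$ we have $E\le Cb\ell$ by \eqref{lead}, with $b$ and $\ell$ evaluated at time $t$. So the mean square of $P$ on this cylinder is at most $C(b\ell)^2/z$. The local $L^2$--$L^\infty$ estimate for \eqref{Peq}, Lemma \ref{lem:d} and \eqref{H} now give
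\[
P+|d|+r^2|w^\perp|\le Cb\ell z^{-1/2}+Cr^{3/2}=o(b/z).
\]
By \eqref{mP}, $r^2(\bar w-U_{\hat\lambda})=O(P+|d|)$. Hence $w=U_{\hat\lambda}(1+o(1))$ in this region. Since $|\nabla w|\le C\lambda^{-3}$ and $\eta$ is arbitrary, the same holds down to $r=0$. At $r=0$ it says that $\lambda/\hat\lambda\to1$. \qed

\section{Barriers for the radial mode}\label{sec:rad}
\begin{proof}[Proof of Proposition \ref{prop:rad}]
\emph{The forcing.} Proposition \ref{prop:nonrad}, Lemma \ref{lem:first}(iv) and \eqref{Kest} give
\[
|w^\perp|\le\oD\varrho^{-1/2},\qquad|\nabla V^\perp|\le\oD\varrho^{1/2}\qquad\text{in }B_{3/2}.
\]
We interpolate, on balls of radius $\varrho/4$, with the bounds of Lemma \ref{lem:first}(ii) up to order $18$. For $l\le3$ and $r\le1$ this gives
\[
|\nabla^lw^\perp|\le\oD\varrho^{-3/4-l},\qquad|\nabla^{l+1}V^\perp|\le\oD\varrho^{1/4-l}.
\]
So $G=(w^\perp)^2-\nabla w^\perp\cdot\nabla V^\perp$ satisfies $|\nabla^lG|\le\oD\varrho^{-3/2-l}$ for $l\le2$. It vanishes at the origin, because $w^\perp$ and $\nabla V^\perp$ do. Linear functions have zero angular mean, so $|\bar G|\le\oD r^2\varrho^{-7/2}$. Therefore
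\begin{equation}\label{force}
|f|+|F|\le\oD r^4\varrho^{-7/2}.
\end{equation}

\emph{The comparison.} By \eqref{Peq}, $p=P/r^4$ solves
\[
\mathcal Lp=\frac F{r^4},\qquad\mathcal L=\partial_t-\partial_r^2-\frac{5+m}r\partial_r-\frac{4m}{r^2}.
\]
This is the radial heat operator in $\R^6$ with lower order coefficients that are bounded for $t\le t_1$. So the comparison principle applies. With $h=r^2/\varrho^2\in[0,1)$ we have $m/h=4+O(\delta)$, and
\[
\varrho^{\alpha+2}\mathcal L\varrho^{-\alpha}=-\alpha\lambda\dot\lambda+6\alpha-\alpha(\alpha+2)h-\frac mh(4-\alpha h).
\]
For $\alpha=\frac52$ and $\alpha=4$ this reads
\begin{equation}\label{subsup}
\varrho^{9/2}\mathcal L\varrho^{-5/2}=-1-\tfrac54h+O(\delta)\le-\tfrac12,\qquad
\varrho^6\mathcal L\varrho^{-4}=-4\lambda\dot\lambda+(8+O(\delta))(1-h).
\end{equation}

At $r=1$ we have $|m_t|\le C$ and $m_r=\oD$, by Lemma \ref{lem:first}(ii),(iii). Thus $m(1,t)=4(1+\delta)+\oD$ and $P(1,t)=8\delta(1+\delta)+\oD$. With Lemma \ref{lem:init}, this gives $7\delta\le\varrho^4p\le9\delta$ on the whole parabolic boundary of $\{r<1,\ 0<t\le t_1\}$. Also $\varrho\le1+\oD$.

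By \eqref{force} and \eqref{subsup}, $\mathcal L(p-\delta\varrho^{-5/2})\ge0$, so $p\ge\delta\varrho^{-5/2}$. Then $\dot\lambda<0$ by \eqref{p0}, and so $\mathcal L\varrho^{-4}\ge0$. Hence $\mathcal L(12\delta\varrho^{-4}-\delta\varrho^{-5/2}-p)\ge0$, which gives the upper bound.
\end{proof}

\section{Estimate of the nonradial modes}\label{sec:nonrad}
We begin with a Liouville theorem for the linearization of \eqref{weq} at $U$. We write $\Gamma=\ln U$.

\begin{lemma}\label{lem:liou}
Let $\Omega$ be continuous on $\R^2\times(-\infty,0]$, with zero angular mean and $|\Omega|\le C(1+|y|)^{-1/2}$. Suppose that, in the sense of distributions,
\begin{equation}\label{lin}
\Omega_s=\Delta\Omega-\nabla\Gamma\cdot\nabla\Omega+2U\Omega-\nabla U\cdot\K[\Omega].
\end{equation}
Then $\Omega=0$.
\end{lemma}
\begin{proof}
\emph{Step 1: time derivatives decay faster.} By \eqref{Kest} and interior estimates on cylinders of radius $(1+|y|)/2$, as in Lemma \ref{lem:first}(ii),
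\[
|\nabla^l\Omega|\le C_l(1+|y|)^{-1/2-l},\qquad|\nabla^l\K[\Omega]|\le C_l(1+|y|)^{1/2-l}.
\]
The equation then gives $|\nabla^l\Omega_s|\le C_l(1+|y|)^{-5/2-l}$. In particular $\Omega_s$ satisfies the hypotheses of the lemma, and so do all higher time derivatives. Using the equation once more, we see that $\phi=\Omega_{ss}$ obeys
\[
|\nabla^l\phi|+|\nabla^l\phi_s|\le C_l(1+|y|)^{-9/2-l}.
\]

\emph{Step 2: $\phi=0$.} Let $\psi=(-\Delta)^{-1}\phi$ and $g=\phi/U-\psi$. Both have zero angular mean. Moreover $\psi=O((1+|y|)^{-1})$ and $|g|+(1+|y|)|\nabla g|\le C(1+|y|)^{-1/2}$. As $\K[\phi]=\nabla\psi-\nabla\psi(0)$,
\begin{equation}\label{phieq}
\phi_s=\nabla\cdot(U\nabla g)+\nabla\psi(0)\cdot\nabla U .
\end{equation}
From $-\Delta\partial_i\Gamma=\partial_iU=U\partial_i\Gamma$ we get $\int g\,\partial_iU=0$. So $\mathcal E=\int\phi g$ satisfies $\mathcal E_s=-2\int U|\nabla g|^2$.

Stereographic projection turns $\frac12U|dy|^2$ into the metric of the unit sphere, where $-\Delta_{S^2}\psi=2\phi/U$. Let $\phi/U=\sum_{l\ge1}Y_l$ be the expansion in spherical harmonics, and let $c_l=1-\frac2{l(l+1)}$. Then $g=\sum c_lY_l$, and
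\[
\mathcal E=2\sum c_l\|Y_l\|_{L^2(S^2)}^2,\qquad\int Ug^2=2\sum c_l^2\|Y_l\|_{L^2(S^2)}^2 .
\]
Here $c_1=0$ and $c_l\ge\frac23$ for $l\ge2$. By Cauchy-Schwarz and Wirtinger's inequality on circles,
\[
0\le\tfrac23\mathcal E\le\int Ug^2\le\Big(\int Ug^2|y|^2\Big)^{1/2}\Big(\int\frac{Ug^2}{|y|^2}\Big)^{1/2}\le C\Big(\int U|\nabla g|^2\Big)^{1/2}.
\]
Thus $\mathcal E_s\le-c\,\mathcal E^2$ on $(-\infty,0]$, which forces $\mathcal E=0$.

It follows that $g=0$ and that $\phi/U$ is a first harmonic with no radial part. That is, $\phi=a(s)\cdot\nabla U$ and $\psi=a(s)\cdot\nabla\Gamma$ for some $a(s)\in\R^2$. Since $\nabla^2\Gamma(0)=-4I$, equation \eqref{phieq} reads $a'=-4a$. As $a$ is bounded on $(-\infty,0]$, it vanishes.

\emph{Step 3: the stationary problem.} Now $\Omega$ is bounded and $\Omega_{ss}=0$, so $\Omega$ does not depend on $s$. Define $\Psi$ by $\nabla\Psi=\K[\Omega]$ and $\Psi(0)=0$. It has zero angular mean, $\nabla\Psi(0)=0$, and $\Psi=O(r^{3/2})$. The function $H=\Omega/U-\Psi$ solves $\nabla\cdot(U\nabla H)=0$ and is $O(r^{7/2})$ at infinity.

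A real Fourier coefficient of $H$ of order $l\ge1$ is a regular solution of $(rUH_l')'=l^2UH_l/r$. If it is nontrivial, we may assume it is positive and increasing near $0$. Then $rUH_l'$ is increasing, so $H_l\ge cr^4$ for large $r$, which is impossible. Hence $H=0$, that is, $\Delta\Psi+U\Psi=0$.

In mode $l$, the regular solutions of this equation are the multiples of
\[
r^l\Big(l+\frac{1-r^2}{1+r^2}\Big).
\]
The condition $\nabla\Psi(0)=0$ excludes $l=1$, and $\Psi=O(r^{3/2})$ excludes $l\ge2$. So $\Psi=0$ and $\Omega=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonrad}]
Let $S$ be the maximum of $\varrho^{1/2}|\Omega|$ on $\bar B_2\times[0,t_1]$. If the statement fails, there are $\delta_n\to0$ and $c_n>0$ such that, for $\delta=\delta_n$ and arbitrarily large $D$, some solution satisfying \eqref{H} has $S\ge c_n$. For each $n$ pick one, with maximum $S_n$. We take $D$ so large that $\lambda\le1/n$, that Lemma \ref{lem:first} applies, and that the terms $\oD$ in Lemmas \ref{lem:init} and \ref{lem:first} (with $l\le1$) are at most $S_n/n$.

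For large $n$, the maximum is then attained at a point $(x_n,t_n)$ with $|x_n|<1$ and $t_n>0$. Moreover, $|\nabla\Psi|\le CS_nr^{1/2}$ in $B_1$, by Lemma \ref{lem:first}(iv) and \eqref{Kest}. A direct computation gives $(-\Delta+\nabla\Gamma_\lambda\cdot\nabla)\varrho^{-1/2}\ge\varrho^{-5/2}$. Hence Lemma \ref{lem:first}(i),(v) yields, in $B_1$,
\begin{align*}
(\partial_t-\Delta+\nabla V\cdot\nabla)\varrho^{-1/2}&\ge\tfrac12\varrho^{-5/2},\\
|2w\Omega-\nabla w\cdot\nabla\Psi|&\le CS_n\big(\lambda^2\varrho^{-2}+\sqrt{\delta_n}\big)\varrho^{-5/2}.
\end{align*}
At $(x_n,t_n)$ the function $S_n\varrho^{-1/2}$ touches $\Omega$ or $-\Omega$ from above. By \eqref{Omeq} we get $\frac12\le C(\lambda^2\varrho^{-2}+\sqrt{\delta_n})$ there. So $|x_n|\le C\lambda_n$, where $\lambda_n=\lambda(t_n)$.

We rescale by setting
\[
\Omega_n(y,s)=\frac{\lambda_n^{1/2}}{S_n}\,\Omega(\lambda_ny,t_n+\lambda_n^2s),\qquad
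\Psi_n(y,s)=\frac{\lambda_n^{-3/2}}{S_n}\,\Psi(\lambda_ny,t_n+\lambda_n^2s).
\]
By Lemma \ref{lem:first}(i), $\lambda(t_n+\lambda_n^2s)/\lambda_n\to1$ for bounded $s$. By (v), the rescaled coefficients $w$, $\nabla w$, $\nabla V$ of \eqref{Omeq} converge locally uniformly to $U$, $\nabla U$, $\nabla\Gamma$. Both $\Omega_n$ and $\nabla\Psi_n$ are locally bounded, and the initial values of $\Omega_n$ tend to zero in $C^2_{\rm loc}$.

Extend $\Omega_n$ to earlier times by its initial value. By parabolic estimates, a subsequence converges locally uniformly on $\R^2\times(-\infty,0]$. The limit $\Omega_\infty$ has zero angular mean and satisfies $|\Omega_\infty|\le(1+|y|^2)^{-1/4}$, with equality at some point $(y,0)$. By (iv) and dominated convergence, $\nabla\Psi_n\to\K[\Omega_\infty]$.

If the initial times stay bounded, $\Omega_\infty$ vanishes up to their limit. So in every case it solves \eqref{lin} on all of $\R^2\times(-\infty,0)$. This contradicts Lemma \ref{lem:liou}.
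\end{proof}

\end{document}
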